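\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\K{{\mathbb{K}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\oS{{\overline{S}}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\POexp}{POexp}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the addition and restriction theorems
for SPOG arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Abe's extension of Terao's addition and restriction
theorems, which gives a criterion for a free arrangement to become strictly
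plus-one generated when a hyperplane is added. Namely, the two conditions in
that theorem prescribe the same Hilbert series for one ideal, and the lowest
terms of three series show that this ideal has two generators. The proof works
over any field, and the only result on arrangements that it quotes is Saito's
criterion.
\end{abstract}

\section{Introduction}

Fix a field $\K$ and a vector space $V=\K^\ell$, and write
$S=\K[x_1,\ldots,x_\ell]$ for the ring of polynomials on $V$. An
\textbf{arrangement} $\A$ is a finite set of linear hyperplanes in $V$. Choose
an equation $\alpha_L \in V^*$ for each $L \in \A$, and put
$Q(\A):=\prod_{L \in \A}\alpha_L$. We are concerned with the
\textbf{logarithmic derivation module}
$$
D(\A):=\{\theta \in \Der S \mid \theta(\alpha_L) \in S\alpha_L
\mbox{ for all } L \in \A\},
$$
graded by $\deg \partial_{x_k}=0$. If it has a homogeneous basis of degrees
$d_1,\ldots,d_\ell$, then $\A$ is called \textbf{free}, and the multiset
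$\exp(\A)=(d_1,\ldots,d_\ell)$ lists its \textbf{exponents}. Throughout, $H$ is
a fixed hyperplane of $\A$, $\A':=\A\setminus\{H\}$ is the \textbf{deletion},
and $\A^H:=\{L \cap H \mid L \in \A'\}$ is the \textbf{restriction}. The
classical link among these three arrangements is due to Terao.

\begin{theorem}[\cite{T}]
Suppose that $\A'$ is free with exponents $(d_1,\ldots,d_\ell)$, and fix $i$.
Then $\A^H$ is free with exponents $(d_k)_{k \neq i}$ if and only if $\A$ is
free with exponents $(d_k)_{k \neq i} \cup (d_i+1)$.
\label{terao}
\end{theorem}

Abe found a counterpart of Theorem \ref{terao} in which two exponents move
instead of one. The arrangement $\A$ is then no longer free, but belongs to the
following class.

\begin{define}[\cite{A1}, \cite{A2}]
An arrangement $\A$ is \textbf{strictly plus-one generated (SPOG)} with
$\POexp(\A)=(e_1,\ldots,e_\ell)$ and \textbf{level} $d$ if the minimal free
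resolution of $D(\A)$ has the shape
$$
0 \rightarrow S[-d-1] \rightarrow S[-d] \oplus \bigoplus_{k=1}^\ell S[-e_k]
\rightarrow D(\A) \rightarrow 0.
$$
\label{SPOG}
\end{define}

To state Abe's theorem together with the condition through which we prove it,
put $\alpha:=\alpha_H$ and $\oS:=S/S\alpha$, and write $\overline{f}$ for the
class of $f \in S$ in $\oS$. Consider the homogeneous ideal
$$
J:=\{\overline{\theta(\alpha)} \mid \theta \in D(\A')\} \subset \oS.
$$

\begin{theorem}
Suppose that $\A'$ is free with exponents $d_1 \le \cdots \le d_\ell$, and put
$d_{\ell+1}:=\infty$. Let $1 \le i<j \le \ell$, and let $d$ be an integer with
$d_j<d \le d_{j+1}$. Then the following are equivalent:
\begin{itemize}
\item[(1)]
$\A^H$ is free with $\exp(\A^H)=(d_k)_{k \neq i,j} \cup (d)$.
\item[(2)]
$\A$ is SPOG with $\POexp(\A)=(d_k)_{k \neq i,j} \cup (d_i+1,d_j+1)$ and level
$d$.
\item[(3)]
The Hilbert series of $J$ is $(t^{d_i}+t^{d_j}-t^d)/(1-t)^{\ell-1}$.
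\end{itemize}
\label{main}
\end{theorem}

The equivalence of (1) and (2) for $d_1=1$ and
$d=d_i+d_j+|\A^H|-|\A'|$ is the main theorem of \cite{A2} (Theorem 1.6 there,
and Corollary 4.1 for $j=\ell$). We do not need to assume this value of $d$.
It is forced by (1), since the exponents of a free arrangement add up to the
number of its hyperplanes.

Let us compare the two proofs; here and below we follow the arXiv version of
\cite{A2}. There a basis of $D(\A^H)$ is lifted to $D(\A)$ and exchanged, one
element at a time, with a basis of $D(\A')$. Several ranges of degrees are
treated separately, and so are the cases $d<d_{j+1}$ and $d=d_{j+1}$. The
argument draws on Theorem \ref{terao}, on a structure result adapted from
\cite{A1}, and on the free surjection theorem (Theorem 1.13, \cite{A3}), which
is proved by localization and sheaf cohomology (see \S3, \cite{A4}). In the
proof below, (1) and (2) each give (3) by a subtraction, and (3) gives both of
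them back through one short lemma on ideals. There is no induction and no case
distinction. The free surjection theorem is not quoted, but derived from
Cramer's rule.

Several ingredients come from earlier work. The map
$\theta \mapsto \overline{\theta(\alpha)}$ goes back to Terao's polynomial $B$
(\cite{T}; Proposition 4.41, \cite{OT}), and the resulting exact sequence is
the first of the $B$-sequences in \cite{A4}. Abe and Murai \cite{AM} study the
analogue of $J$ for logarithmic forms, and use it to detect free restrictions
of free arrangements. Hilbert series enter addition-deletion arguments for
plane curves in \cite{STY}. Our use of Cramer's rule imitates the proof of
Saito's criterion, and the generators of $D(\A)$ that we reach at the end are
those of Proposition 3.5 in \cite{A2}. What we add is the passage through (3),
Lemma \ref{two}, and the determinantal proof of Proposition \ref{syz}.

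The article is arranged as follows. In \S2 we recall Saito's criterion and fix
the notation for Hilbert series. In \S3 we determine the relations and the
generators of $J$. In \S4 we prove Theorem \ref{main} and work out two examples
by hand.

\section{Preliminaries}

We begin with the one theorem that we quote.

\begin{theorem}[Saito's criterion, \cite{Sa}; Theorem 4.19, \cite{OT}]
Derivations $\theta_1,\ldots,\theta_\ell \in D(\A)$ form a basis of $D(\A)$ if
and only if $\det(\theta_k(x_m))_{k,m}$ is a non-zero constant multiple of
$Q(\A)$.
\label{saito}
\end{theorem}

For a finitely generated graded $S$-module $M$, let
$\Hilb(M;t):=\sum_n (\dim_\K M_n)t^n$ and
$$
h(M):=(1-t)^{\ell-1}\Hilb(M;t).
$$
Then $h$ is additive on short exact sequences, $h(\oS[-n])=t^n$, and
$h(S[-n])=t^n/(1-t)$. If $M \neq 0$, then $h(M)$ and $\Hilb(M;t)$ have the same
lowest term. In this notation, condition (3) of Theorem \ref{main} reads
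\begin{equation}
h(J)=t^{d_i}+t^{d_j}-t^d.
\label{hJ}
\end{equation}

A derivation $\theta \in D(\A')$ lies in $D(\A)$ exactly when
$\overline{\theta(\alpha)}=0$. So there is a graded exact sequence
\begin{equation}
0 \rightarrow D(\A) \rightarrow D(\A') \rightarrow J \rightarrow 0.
\label{Bseq}
\end{equation}

\section{Relations and generators of the ideal $J$}

From now on $\A'$ is free, and $\theta_1,\ldots,\theta_\ell$ is a homogeneous
basis of $D(\A')$ with $\deg \theta_k=d_k$. The ideal $J$ is generated by
$$
u_k:=\overline{\theta_k(\alpha)} \in \oS_{d_k} \quad (1 \le k \le \ell),
$$
some of which may be zero. First we identify the relations among these
generators. The statement is a form of the free surjection theorem of
\cite{A3}.

\begin{prop}
There is a graded exact sequence
$$
0 \rightarrow D(\A^H) \rightarrow \bigoplus_{k=1}^\ell \oS[-d_k]
\xrightarrow{(u_1,\ldots,u_\ell)} J \rightarrow 0.
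$$
\label{syz}
\end{prop}

\noindent
\textbf{Proof}.
Let $E:=\Hom_\K(V^*,\oS)\simeq \oS^{\,\ell}$. Each $\theta \in \Der S$ gives
$\overline{\theta} \in E$ by $\overline{\theta}(\beta):=\overline{\theta(\beta)}$.
A derivation of $\oS$ is the same thing as a linear map
$V^*/\K\alpha \rightarrow \oS$, so
\begin{equation}
D(\A^H)=\{\delta \in E \mid \delta(\alpha)=0,\
\delta(\alpha_L) \in \oS\,\overline{\alpha}_L \mbox{ for all } L \in \A'\}.
\label{res}
\end{equation}
The determinant of $\ell$ elements of $E$ is formed from their values on a
basis of $V^*$. Up to a non-zero constant, it does not depend on that basis. By
Theorem \ref{saito}, $\det(\overline{\theta}_1,\ldots,\overline{\theta}_\ell)$
is a non-zero constant times $\overline{Q(\A')} \neq 0$. Hence
$F:=\sum_k \oS\,\overline{\theta}_k$ is free on the $\overline{\theta}_k$.
Evaluation at $\alpha$ maps $F$ onto $J$, and its kernel is $F \cap D(\A^H)$ by
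(\ref{res}).

It remains to show that every $\delta \in D(\A^H)$ lies in $F$. By Cramer's
rule, it suffices to show that $\overline{Q(\A')}$ divides the determinant
$\Delta$ of any $\ell$ of
$\delta,\overline{\theta}_1,\ldots,\overline{\theta}_\ell$.

Fix $X \in \A^H$. Write the equations of the hyperplanes of $\A'$ containing
$X$ as $\beta_r=\beta+c_r\alpha$ $(1 \le r \le m)$, with $c_r \in \K$ and
$\beta_1=\beta$. Up to a constant, $\overline{Q(\A')}$ is the product over all
$X$ of the pairwise coprime factors $\overline{\beta}^{\,m}$. So we need only
see that $\overline{\beta}^{\,m}$ divides $\Delta$. For $\theta \in D(\A')$ and
every $r$,
$$
\alpha\theta(\beta)-\beta\theta(\alpha)
=\alpha\theta(\beta_r)-\beta_r\theta(\alpha) \in S\beta_r.
$$
Thus $\beta_1\cdots\beta_m$ divides the left-hand side, and reduction modulo
$\alpha$ shows that $\overline{\beta}^{\,m-1}$ divides
$\overline{\theta}(\alpha)$. Therefore each of
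$\delta,\overline{\theta}_1,\ldots,\overline{\theta}_\ell$ sends $\alpha$ to a
multiple of $\overline{\beta}^{\,m-1}$, and $\beta$ to a multiple of
$\overline{\beta}$. Computing $\Delta$ in a basis of $V^*$ that contains
$\alpha$ and $\beta$, we see that $\overline{\beta}^{\,m}$ divides $\Delta$.
\owari
\medskip

Next we show that two generators suffice. This is the only place where the
inequality $d \le d_{j+1}$ is used.

\begin{lemma}
Let $i,j,d$ be as in Theorem \ref{main}, and assume (\ref{hJ}). After
renumbering basis elements of equal degree, $u_i$ and $u_j$ are non-zero,
$J=(u_i,u_j)$, and $\deg \lcm(u_i,u_j)=d$.
\label{two}
\end{lemma}

\noindent
\textbf{Proof}.
Let $I \subsetneq J$ be a homogeneous ideal. Since $J/I$ is generated by the
classes of the $u_k$, we have:
\begin{itemize}
\item[$(*)$]
the lowest term of $h(J/I)$ is $ct^{d_k}$, for some $c>0$ and some $k$ with
$u_k \not\in I$.
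\end{itemize}
By $(*)$ for $I=0$, we may assume that $u_i \neq 0$. Then
$h(J/(u_i))=t^{d_j}-t^d$, so by $(*)$ for $I=(u_i)$ we may also assume that
$u_j \not\in (u_i)$. Hence $e:=\deg \lcm(u_i,u_j)>d_j$. The ideal
$(u_i) \cap (u_j)$ is generated by $\lcm(u_i,u_j)$, so
$h((u_i,u_j))=t^{d_i}+t^{d_j}-t^e$ and
$$
h(J/(u_i,u_j))=t^e-t^d.
$$
If $J \neq (u_i,u_j)$, then $(*)$ says that $e<d$ and that $e$ is one of the
$d_k$. This is impossible, as it gives $d_j<e<d \le d_{j+1}$. So $J=(u_i,u_j)$
and $e=d$. \owari

\section{Proof of the main theorem}

\noindent
\textbf{Proof of Theorem \ref{main}}.
If (1) holds, then Proposition \ref{syz} gives
$$
h(J)=\sum_{k} t^{d_k}-\Big(\sum_{k \neq i,j}t^{d_k}+t^d\Big).
$$
If (2) holds, then (\ref{Bseq}) gives
$$
(1-t)h(J)=\sum_{k} t^{d_k}
-\Big(\sum_{k \neq i,j}t^{d_k}+t^{d_i+1}+t^{d_j+1}+t^d-t^{d+1}\Big).
$$
Both formulas reduce to (\ref{hJ}), so each of (1) and (2) implies (3).

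Now assume (3). By Lemma \ref{two}, we may take $J=(u_i,u_j)$. Subtracting from
each $\theta_k$ $(k \neq i,j)$ a homogeneous $S$-combination of $\theta_i$ and
$\theta_j$, we may assume that $u_k=0$ for all $k \neq i,j$. Choose homogeneous
$f,g \in S$ with
$$
\overline{f}u_i=\overline{g}u_j=\lcm(u_i,u_j).
$$
Then $\deg f=d-d_i>0$ and $\deg g=d-d_j>0$. Moreover,
\begin{equation}
\sum_k \overline{a}_ku_k=0 \iff
(\overline{a}_i,\overline{a}_j) \in \oS\cdot(\overline{f},-\overline{g})
\qquad (a_1,\ldots,a_\ell \in S).
\label{rel}
\end{equation}
So the relations among $u_1,\ldots,u_\ell$ form a free $\oS$-module, with a
basis of degrees $d_k$ $(k \neq i,j)$ and $d$. By Proposition \ref{syz}, this
is (1).

By (\ref{Bseq}) and (\ref{rel}), the module $D(\A)$ is generated by
$$
\theta_k\ (k \neq i,j),\quad \alpha\theta_i,\quad \alpha\theta_j,\quad
\varphi:=f\theta_i-g\theta_j,
$$
of degrees $d_k$, $d_i+1$, $d_j+1$ and $d$. Suppose that
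$\sum_{k \neq i,j}a_k\theta_k+a_i\alpha\theta_i+a_j\alpha\theta_j+b\varphi=0$.
Comparing coefficients in the basis of $D(\A')$, we get $a_k=0$ for
$k \neq i,j$, $a_i\alpha=-bf$ and $a_j\alpha=bg$. As $\overline{f} \neq 0$,
$\alpha$ divides $b$. Hence the relations among these generators are the
multiples of
$$
\alpha\cdot\varphi-f\cdot(\alpha\theta_i)+g\cdot(\alpha\theta_j)=0.
$$
This relation has degree $d+1$, and $\alpha,f,g$ have positive degrees. So the
resulting free resolution is minimal, which proves (2). \owari
\medskip

We close with two examples from \cite{A2}. In both of them $\K=\R$, and
$Q(\A')=\prod_{m=1}^4x_m\prod_{1 \le m<n \le 4}(x_m-x_n)$. By Theorem
\ref{saito}, the derivations $\theta_k=\sum_m x_m^k\partial_{x_m}$
$(1 \le k \le 4)$ form a basis of $D(\A')$, so $\exp(\A')=(1,2,3,4)$.

\begin{example}[Example 4.2, \cite{A2}]
Let $\alpha=x_1-x_2+2x_3-2x_4$. In the coordinates $p=x_1+x_2$, $q=x_3+x_4$,
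$y=x_3-x_4$ on $H$, we have $u_1=0$, $u_2=-2y(p-q)$, and
$$
u_3=-\tfrac{3}{2}y(p^2-q^2+y^2),\qquad u_4=-y(p^3-q^3+(4p-q)y^2).
$$
Thus $J=(y(p-q),y^3)$ and $h(J)=t^2+t^3-t^4$. By Theorem \ref{main}, $\A^H$ is
free with exponents $(1,4,4)$, and $\A$ is SPOG with $\POexp(\A)=(1,3,4,4)$ and
level $4$.
\end{example}

Once the conclusion of Lemma \ref{two} is known, the rest of the proof does not
use $d \le d_{j+1}$. So it can also be applied when that inequality fails.

\begin{example}[Example 4.4, \cite{A2}]
Let $\alpha=x_1+x_2+x_3$. On $H$ we have $u_1=0$ and
$$
u_2=2(x_1^2+x_1x_2+x_2^2),\qquad u_3=-3x_1x_2(x_1+x_2),\qquad
u_4=\tfrac{1}{2}u_2^2.
$$
So $J=(u_2,u_3)$ with coprime generators, and $d=5>d_4$. The second half of the
proof of Theorem \ref{main} shows that $\A^H$ is free with exponents $(1,4,5)$,
and that $\A$ is SPOG with $\POexp(\A)=(1,3,4,4)$ and level $5$. In \cite{A2}
the latter was checked by computer.
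\end{example}

\begin{thebibliography}{STY}

\bibitem[A1]{A1}
T. Abe, Plus-one generated and next to free arrangements of hyperplanes.
\textit{Int. Math. Res. Not.} \textbf{2021}, no. 12, 9233--9261.

\bibitem[A2]{A2}
T. Abe, Generalization of the addition and restriction theorems from free
arrangements to the class of projective dimension one.
\textit{Algebr. Comb.} \textbf{7} (2024), no. 2, 413--429. arXiv:2206.15059.

\bibitem[A3]{A3}
T. Abe, Projective dimensions of hyperplane arrangements.
\textit{Trans. Amer. Math. Soc.} \textbf{377} (2024), no. 11, 7793--7827.
arXiv:2009.04101.

\bibitem[A4]{A4}
T. Abe, Addition-deletion theorems for the Solomon-Terao polynomials and
$B$-sequences of hyperplane arrangements. arXiv:2305.10283.

\bibitem[AM]{AM}
T. Abe and S. Murai, Residue ideals of hyperplane arrangements.
arXiv:2606.16091.

\bibitem[OT]{OT}
P. Orlik and H. Terao, \textit{Arrangements of hyperplanes}.
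Grundlehren Math. Wiss. \textbf{300}, Springer-Verlag, Berlin, 1992.

\bibitem[Sa]{Sa}
K. Saito, Theory of logarithmic differential forms and logarithmic vector
fields. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27} (1980),
265--291.

\bibitem[STY]{STY}
H. Schenck, H. Terao and M. Yoshinaga, Logarithmic vector fields for
quasihomogeneous curve configurations in $\mathbb{P}^2$. arXiv:1407.3237.

\bibitem[T]{T}
H. Terao, Arrangements of hyperplanes and their freeness I, II.
\textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27} (1980), 293--320.

\end{thebibliography}

\end{document}
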